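\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{algorithm,algpseudocode}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\capp}{\mathrm{cap}}
\newcommand{\src}{\mathrm{src}}
\newcommand{\gap}{\mathrm{gap}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calW}{\mathcal{W}}

\title{The approximation threshold of asymmetric $k$-center\\ in planar and apex-minor-free digraphs is two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
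We give a deterministic quasi-polynomial-time $(2+\eps)$-approximation for $k$-center in planar \emph{directed} graphs with arbitrary arc lengths. The algorithm never opens more than $k$ centers. When the lengths are positive integers and the optimal radius is bounded by a constant, it achieves ratio exactly $2$ in polynomial time. Both results extend to digraphs of bounded genus and to all digraphs that exclude a fixed apex graph as a minor. No ratio below $2$ is possible, even for undirected planar graphs, unless NP has quasi-polynomial-time algorithms. Thus in planar networks asymmetry does not change the best ratio attainable in quasi-polynomial time, whereas in general digraphs it raises that ratio from $2$ to $\Theta(\log^* n)$. The proof rests on a dichotomy: each optimal center either has a local certificate or can be deleted, and a constant fraction of the centers of the second kind can be deleted together.
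\end{abstract}

\section{Introduction}

Cohen-Addad, Klein and Mathieu~\cite{CKM16} showed that local search is an approximation scheme for clustering in planar and minor-free graphs when the objective is the sum of the $p$-th powers of the distances, for any fixed $p$. Their motivation was that facilities are usually placed on the surface of the earth. Separators readily yield a good solution with $(1+\eps)k$ centers, and the heart of their work is a deletion theorem that brings the number down to $k$.

Two features of real location problems lie outside that result. First, travel times are not symmetric, because of one-way streets, slopes and traffic. Second, for emergency services the relevant quantity is the worst response time, which is the case $p=\infty$. The problem with both features is \emph{asymmetric $k$-center}.

For symmetric distances, $k$-center has a $2$-approximation~\cite{Gon85,HS85} and this is optimal~\cite{HN79}. For asymmetric distances, Panigrahy and Vishwanathan~\cite{PV98} obtained ratio $O(\log^* n)$, and Chuzhoy et al.~\cite{CGH05} proved that this cannot be improved unless $\mathrm{NP}\subseteq\mathrm{DTIME}(n^{O(\log\log n)})$. It is natural to ask how much of this loss is unavoidable in a planar network.

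We show that, for quasi-polynomial-time algorithms, none of it is. As in~\cite{CKM16}, the difficulty is to respect the bound $k$. The deletion theorem of~\cite{CKM16} reroutes a client along paths that are traversed in both directions, so it is not available in a digraph. We replace it by a statement that only follows arcs forwards.

\subsection{Results}

Let $G=(V,A)$ be a digraph with $n$ vertices and nonnegative arc lengths, and let $\dist(u,v)$ be the length of a shortest directed path from $u$ to $v$. For sets, $\dist(S,v)=\min_{s\in S}\dist(s,v)$ and $\dist(v,S)=\min_{s\in S}\dist(v,s)$.

\begin{defn}[Asymmetric $k$-center]
The input is $G$, a set $C\subseteq V$ of \emph{points}, and an integer $k$. A set $S\subseteq C$ is an \emph{$r$-cover} if $\dist(S,y)\le r$ for all $y\in C$. The goal is to find an $r$-cover of size at most $k$ with $r$ as small as possible. The smallest such $r$ is denoted by $\opt$.
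\end{defn}

Planarity, minors and connectivity always refer to the underlying undirected graph. An \emph{apex graph} is a graph that becomes planar after the deletion of one vertex. Throughout, $\calK$ is the family of digraphs that exclude some fixed apex graph as a minor. Planar digraphs, and digraphs of any fixed genus, are contained in such a family.

\begin{theorem}[Arbitrary lengths]\label{thm:main}
There is a deterministic algorithm that, given $0<\eps\le 1$ and an instance with $G\in\calK$, returns a $(2+\eps)\opt$-cover of size at most $k$. It runs in time $n^{O(\eps^{-1}\log^2 n)}$, and in time $n^{O(\eps^{-1}\log n)}$ if $G$ is planar.
\end{theorem}

If service paths have a bounded number of arcs, the same algorithm can be implemented in polynomial time and without the $\eps$.

\begin{theorem}[Bounded radius]\label{thm:bounded}
Fix a positive integer $r$. There is a polynomial-time algorithm that, given $G\in\calK$ with positive integer lengths and a set $C$ of points, returns a $2r$-cover that is no larger than the smallest $r$-cover.
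\end{theorem}

\begin{cor}
If a planar digraph has a dominating set of size $k$, then one can find in polynomial time at most $k$ vertices from which every vertex is reachable in at most two steps.
\end{cor}

The factor $2$ is best possible (Proposition~\ref{prop:tight}), so we obtain the following.

\begin{cor}
Unless NP has quasi-polynomial-time algorithms, the infimum of the ratios achievable in quasi-polynomial time for asymmetric $k$-center in planar digraphs is exactly $2$.
\end{cor}

Our results have two limitations. For arbitrary lengths we do not achieve polynomial time, and we do not handle all minor-closed families. We leave both questions open.

\subsection{Related work}

Archer~\cite{Arc01} improved the ratio for general digraphs to $O(\log^* k)$. The algorithms of~\cite{PV98,Arc01} first select \emph{center capturing vertices} greedily and then solve a sequence of set cover problems. A constant-factor algorithm for those set cover problems turns this approach into a constant-factor algorithm for $k$-center. However, the radii of the successive covers add up, and the approach does not reach $2$. Our capped points (Definition~\ref{def:cap}) generalize center capturing vertices. They are chosen by optimization rather than greedily.

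For undirected planar graphs there are bicriteria approximation schemes, which exceed both the radius and the number of centers by a factor $1+\eps$~\cite{EKM14,FKS19}. Marx and Pilipczuk~\cite{MP15} solve $k$-center in planar graphs exactly in time $n^{O(\sqrt k)}$. Filtser et al.~\cite{FLMPP26} give a parameterized approximation scheme for a general class of objectives, including $k$-center, in fat-minor-free metrics. For symmetric distances without topological restrictions, recent progress on $k$-median and $k$-means can be found in~\cite{OAI26,BGH26}.

We use several known ideas. The shifting argument is Baker's~\cite{Bak94}. The layering of a digraph, and the use of separators made of short directed paths, are due to Thorup~\cite{Tho04}, and Lemma~\ref{lem:reps} is a variant of his $\eps$-covers. Contracting the Voronoi cells of a solution to obtain a minor is taken from~\cite{CKM16}. So is the plan of paying for the boundary of a decomposition by deleting optimal centers. What is new is Theorem~\ref{thm:dichotomy} and the way in which its two halves are combined.

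\section{Techniques}\label{sec:techniques}

From now on we guess the radius and scale it to $1$. We fix a parameter $0\le\eps\le 1/2$. The value $\eps=0$ is used only in Section~\ref{sec:bounded}.

\subsection{Capped points}

For a point $w\in C$ let
\[
I(w)=\{u\in C:\dist(u,w)\le 1\},\qquad
B(w)=\{z\in V:\dist(C,z)+\dist(z,w)\le 1\}.
\]
The set $I(w)$ consists of the centers that could serve $w$. We call $B(w)$ the \emph{body} of $w$. It consists of the vertices through which such a center could reach $w$.

\begin{defn}\label{def:cap}
A point $w$ is \emph{capped} if there is a point $\capp(w)\in C$ such that $\dist(\capp(w),u)\le 1$ for all $u\in I(w)$. A \emph{packing} is a set of capped points whose bodies are pairwise disjoint. A packing $W$ is \emph{sparse} if no $u\in C$ satisfies $\dist(u,w)\le 1+\eps$ for two different $w\in W$.
\end{defn}

We fix one cap for each capped point. This takes polynomial time.

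Caps can be opened without risk. Every $1$-cover has a center in $I(w)$, and $\capp(w)$ reaches within distance $2$ everything that this center serves. For a packing these centers are distinct. Hence opening the caps of \emph{any} packing $W$ reduces the remaining problem by $|W|$ optimal centers.

\subsection{Essential and redundant centers}

Let $O$ be a $1$-cover. A center $g\in O$ is \emph{redundant} if $O\setminus\{g\}$ is a $(2+\eps)$-cover, and \emph{essential} otherwise. The following theorem plays the role of the deletion theorem of~\cite{CKM16}. Let $\chi$ be a constant such that every minor of a graph in $\calK$ is $\chi$-colorable. Such a constant exists by Mader's theorem~\cite{Mad67}.

\begin{theorem}\label{thm:dichotomy}
Let $G\in\calK$ and let $O$ be a $1$-cover.
\begin{enumerate}
\item One can assign to each essential center $g$ a capped point $w_g$ with $g\in I(w_g)$, so that these points are distinct and form a sparse packing.
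\item The centers can be colored with $\chi$ colors so that, for every set $D'$ of redundant centers of one color, $O\setminus D'$ is a $(2+\eps)$-cover.
\end{enumerate}
\end{theorem}

\subsection{Walls}

Baker's technique cuts the graph along thin \emph{walls} and solves the \emph{pieces} between them separately. Ordinarily it pays twice for the optimal centers near the walls, which is why it produces $(1+\eps)k$ centers.

We cover the walls first, using caps, which are free in the sense explained above, together with as few \emph{extra} centers as possible. By the first part of Theorem~\ref{thm:dichotomy}, extra centers are needed only in place of redundant centers near the walls. For a suitable placement of the walls, these are a small fraction of all redundant centers. By the second part, a larger number of redundant centers can be deleted in the interior of the pieces. The algorithm gains this amount when it solves the pieces. If $O$ has no redundant center, then nothing is gained, but no extra center is used either.

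\subsection{Tightness of the results}

\begin{prop}[\cite{HN79,GJ79}]\label{prop:tight}
It is NP-hard to distinguish $\opt\le 1$ from $\opt\ge 2$ in planar digraphs with unit lengths and $C=V$.
\end{prop}

\begin{proof}
Replace each edge of a planar graph by two opposite arcs. A $1$-cover is then a dominating set, and dominating set is NP-hard in planar graphs.
\end{proof}

It is also necessary that every point may be used as a center. If centers and clients are separate sets, then planar vertex cover reduces to deciding whether the radius is finite: add an arc from each vertex to a new client placed on each incident edge.

\section{Preliminaries}

We never use distances larger than $3$, so we delete all arcs of length more than $3$. The connected components can be treated separately, so we assume that $G$ is connected.

\begin{fact}\label{fact:body}
For every point $w$, we have $w\in I(w)\subseteq B(w)$, and $B(w)$ induces a connected subgraph. Two bodies $B(w)$ and $B(w')$ are disjoint if and only if $I(w)$ and $I(w')$ are disjoint.
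\end{fact}

\begin{proof}
The inclusions are immediate. Let $z\in B(w)$, and let $z'$ lie on a shortest path from $z$ to $w$. Then
\[
\dist(C,z')+\dist(z',w)\le \dist(C,z)+\dist(z,z')+\dist(z',w)\le 1,
\]
so the whole path lies in $B(w)$. Finally, if $z\in B(w)\cap B(w')$, then a point $u$ with $\dist(u,z)=\dist(C,z)$ belongs to $I(w)\cap I(w')$. The converse follows from the inclusions.
\end{proof}

\subsection{Layers and slabs}

Following Thorup~\cite{Tho04}, let $V_0=\{v_0\}$ for an arbitrary vertex $v_0$. For $i\ge1$ write $V_{<i}=V_0\cup\dots\cup V_{i-1}$ and define the \emph{layer}
\[
V_i=\begin{cases}
\{v\notin V_{<i}:\dist(V_{<i},v)\le 3\}&\text{if $i$ is odd,}\\
\{v\notin V_{<i}:\dist(v,V_{<i})\le 3\}&\text{if $i$ is even.}
\end{cases}
\]
Since $G$ is connected and its arcs have length at most $3$, the first $2n$ layers partition $V$. We put $V_i=\emptyset$ for $i<0$, and we let $h(v)$ be the index of the layer that contains $v$.

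\begin{fact}\label{fact:layers}
If $\dist(u,v)\le 3$, then $|h(u)-h(v)|\le 2$.
\end{fact}

\begin{proof}
Let $j$ be the odd number in $\{h(u)+1,h(u)+2\}$. Then $u\in V_{<j}$, so $h(v)\le j$. Using the even number in $\{h(v)+1,h(v)+2\}$ in the same way gives $h(u)\le h(v)+2$.
\end{proof}

Put $m=24(\chi+1)$. A \emph{slab} is a union of at most $m$ consecutive layers. A \emph{strand} is a directed path of length at most $3$, possibly a single vertex. The next lemma is proved in Section~\ref{sec:postponed}.

\begin{lem}\label{lem:separator}
Let $G\in\calK$ and let $U$ be a subset of a slab. In time $n^{O(\log n)}$ one can find $\sigma=O(\log n)$ strands such that, after their vertices are removed, every connected component of $G[U]$ has at most $|U|/2$ vertices. If $G$ is planar, then $\sigma=O(1)$ and the time is polynomial.
\end{lem}

\subsection{Properties of strands}

In this subsection $\eps>0$, and $\tau=6/\eps+1$.

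\begin{lem}\label{lem:reps}
Let $Q$ be a strand and let $S\subseteq V$. There is a set $S'\subseteq S$ with $|S'|\le\tau$ such that $\dist(S',z)\le\dist(S,z)+\eps$ for every vertex $z$ of $Q$ with $\dist(S,z)\le3$.
\end{lem}

\begin{proof}
Start with $S'=\emptyset$ and scan the vertices $z$ of $Q$ with $\dist(S,z)\le 3$ in order. Whenever the inequality fails at $z$, add to $S'$ an element of $S$ that is closest to $z$.

Let $\lambda(z)$ be the length of $Q$ up to $z$, and let $\varphi(z)=\dist(S,z)-\lambda(z)\in[-3,3]$. Suppose that two consecutive additions happen at $z'$ and then at $z$. Just before the second addition,
\[
\dist(S,z)+\eps<\dist(S',z)\le \dist(S,z')+\lambda(z)-\lambda(z').
\]
Thus $\varphi(z)<\varphi(z')-\eps$, and there are at most $\tau$ additions.
\end{proof}

\begin{lem}\label{lem:fewbodies}
A strand meets the bodies of at most $\tau$ members of a sparse packing.
\end{lem}

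\begin{proof}
Apply Lemma~\ref{lem:reps} with $S=C$. If the strand contains a vertex $z\in B(w)$, then some $u\in S'$ satisfies
\[
\dist(u,w)\le\dist(C,z)+\eps+\dist(z,w)\le1+\eps .
\]
By sparsity, different members $w$ give different points $u$.
\end{proof}

\subsection{The slab problem}

Walls and pieces are handled by one subroutine. For a packing $W$ and a set $E\subseteq C$, define the set of \emph{sources}
\[
\src(W,E)=E\cup\bigcup_{w\in W}I(w).
\]

An instance of the \emph{slab problem} consists of a slab $\Sigma$, a set $Y\subseteq C$ of targets, a radius $R\le 3$, and a set $\calW$ of capped points. We require that $\Sigma$ contain every vertex $z$ with $\dist(z,Y)\le R$, as well as the body of every member of $\calW$. A pair $(W,E)$, with $W\subseteq\calW$ a packing and $E\subseteq C$, is
\begin{itemize}
\item a \emph{solution} if $\dist(\src(W,E),y)\le R+\eps$ for all $y\in Y$;
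\item a \emph{strict solution} if $W$ is sparse and $\dist(\src(W,E),y)\le R$ for all $y\in Y$.
\end{itemize}
The \emph{cost} of the pair is $|E|$; the members of $W$ are free. The pair $(\emptyset,Y)$ is always a strict solution. The next lemma is proved in Section~\ref{sec:slab}.

\begin{lem}\label{lem:slab}
Let $\eps>0$. In time $n^{O(\eps^{-1}\sigma\log n)}$ one can compute a solution of the slab problem whose cost is at most that of every strict solution.
\end{lem}

\section{Centers in apex-minor-free digraphs: Proof of Theorem~\ref{thm:main}}\label{sec:main}

For an offset $j\in\{0,\dots,m-1\}$, a \emph{wall} is a union of four layers $V_i,\dots,V_{i+3}$ with $i\equiv j\pmod m$. A \emph{piece} is the union of the $m-4$ layers between two consecutive walls.

\begin{algorithm}[h]
\caption{Covering with radius $2+2\eps$}
\label{alg:main}
\begin{algorithmic}[1]
\For{$j=0,\dots,m-1$}
\For{each wall}
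\State Solve the slab problem in which $Y$ is the set of points in the wall, $R=1$,
\Statex \hspace{3em} $\calW$ is the set of capped points within $4$ layers of the wall,
\Statex \hspace{3em} and $\Sigma$ is the union of the layers within $6$ of the wall.
\EndFor
\State Let $(W,E)$ be the union of these solutions, and $S_1\gets E\cup\{\capp(w):w\in W\}$.
\For{each piece}
\State Solve the slab problem in which $Y$ is the set of points $y$ in the piece
\Statex \hspace{3em} with $\dist(S_1,y)>2+\eps$, $R=2+\eps$, $\calW=\emptyset$,
\Statex \hspace{3em} and $\Sigma$ is the union of the layers within $2$ of the piece.
\EndFor
\State Let $S_2$ be the set of centers in these solutions, and $S^{(j)}\gets S_1\cup S_2$.
\EndFor
\State \textbf{Output:} the smallest of the sets $S^{(j)}$.
\end{algorithmic}
\end{algorithm}

By Fact~\ref{fact:layers}, all of these are valid instances of the slab problem. Since $m>16$, the slabs of different walls are disjoint, so $W$ is a packing.

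\begin{lem}\label{lem:feasible}
Every set $S^{(j)}$ is a $(2+2\eps)$-cover.
\end{lem}

\begin{proof}
A point $y$ in a wall satisfies $\dist(u,y)\le 1+\eps$ for some source $u$. Either $u\in E$, or $u\in I(w)$ with $w\in W$, in which case $\dist(\capp(w),u)\le 1$. Hence $\dist(S_1,y)\le2+\eps$. A point $y$ in a piece has $\dist(S_1,y)\le2+\eps$ or $\dist(S_2,y)\le 2+2\eps$.
\end{proof}

It remains to count the centers. Let $O$ be a smallest $1$-cover, and let $D$ be its set of redundant centers. For a given offset, let $\gap(v)$ be the number of layers from $v$ to the nearest wall, so that $\gap(v)=0$ inside a wall. Put
\[
D_{\mathrm{near}}=\{g\in D:\gap(g)\le10\}.
\]
Each center has gap at most $10$ for exactly $24$ of the $m$ offsets. We can therefore fix an offset $j$ with $|D_{\mathrm{near}}|\le|D|/(\chi+1)$. Then $|D\setminus D_{\mathrm{near}}|\ge\chi|D_{\mathrm{near}}|$. So in the coloring of Theorem~\ref{thm:dichotomy} there is a set $D'\subseteq D\setminus D_{\mathrm{near}}$ of one color with
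\begin{equation}\label{eq:slack}
|D'|\ge|D_{\mathrm{near}}|.
\end{equation}
In the next two lemmas, $W$, $E$, $S_1$ and $S_2$ refer to this offset.

\begin{lem}\label{lem:walls}
$|E|\le|D_{\mathrm{near}}|$.
\end{lem}

\begin{proof}
Fix a wall with target set $Y$, and let $O_Y=\{g\in O:\dist(g,Y)\le1\}$. These centers lie within $2$ layers of the wall. Put
\[
W^*=\{w_g: g\in O_Y\setminus D\},\qquad E^*=O_Y\cap D,
\]
where the points $w_g$ are those of Theorem~\ref{thm:dichotomy}. Since $\dist(g,w_g)\le1$, each member of $W^*$ lies within $4$ layers of the wall. Thus $W^*$ is a sparse packing contained in $\calW$. Moreover $O_Y\subseteq\src(W^*,E^*)$, so $(W^*,E^*)$ is a strict solution.

The algorithm therefore pays at most $|O_Y\cap D|$ for this wall. The sets $O_Y\cap D$ of different walls are disjoint subsets of $D_{\mathrm{near}}$.
\end{proof}

\begin{lem}\label{lem:pieces}
$|S_2|\le|O|-|W|-|D'|$.
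\end{lem}

\begin{proof}
For each $w\in W$ choose a center $o(w)\in O\cap I(w)$. It exists because $O$ is a $1$-cover. These centers are distinct because $W$ is a packing. Each has gap at most $6$, so none belongs to $D'$. Hence the set
\[
F=O\setminus\bigl(D'\cup\{o(w):w\in W\}\bigr)
\]
has size $|O|-|W|-|D'|$.

We claim that $\dist(F,y)\le2+\eps$ for every target $y$ of a piece. Let $g\in O$ satisfy $\dist(g,y)\le1$.
\begin{itemize}
\item If $g\in F$, the claim holds.
\item If $g=o(w)$ for some $w\in W$, then $\dist(\capp(w),y)\le2$. This is impossible, since $y$ is a target.
\item If $g\in D'$, then Theorem~\ref{thm:dichotomy} gives a center $g'\in O\setminus D'$ with $\dist(g',y)\le2+\eps$. By Fact~\ref{fact:layers}, both $g$ and $g'$ lie within $2$ layers of $y$. So $\gap(g')\ge\gap(g)-4\ge7$. Thus $g'$ is not of the form $o(w)$, and $g'\in F$.
\end{itemize}

For a piece with target set $Y$, let $F_Y=\{g\in F:\dist(g,Y)\le2+\eps\}$. By the claim, $(\emptyset,F_Y)$ is a strict solution for that piece, so the algorithm pays at most $|F_Y|$. Points in different pieces are at least $5$ layers apart. By Fact~\ref{fact:layers}, the sets $F_Y$ are therefore disjoint, and $|S_2|\le|F|$.
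\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemmas~\ref{lem:walls} and~\ref{lem:pieces} and inequality~\eqref{eq:slack} give
\[
|S^{(j)}|\le|W|+|E|+|S_2|\le|O|+|D_{\mathrm{near}}|-|D'|\le|O|.
\]
With Lemma~\ref{lem:feasible}, this shows the following. For every $r>0$, after scaling the lengths by $1/r$, Algorithm~\ref{alg:main} returns a $(2+2\eps)r$-cover that is no larger than the smallest $r$-cover.

We run it for every $r$ that is a positive finite distance between two points. We also run it for one positive $r$ that is less than a third of all these distances, which takes care of the case $\opt=0$. We output the cover found for the smallest $r$ for which it has size at most $k$. If there is no such $r$, then $\opt=\infty$ and any $k$ points will do. Replacing $\eps$ by $\eps/2$ gives the stated ratio. The running time follows from Lemmas~\ref{lem:separator} and~\ref{lem:slab}.
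\end{proof}

\section{Bounded radius: Proof of Theorem~\ref{thm:bounded}}\label{sec:bounded}

Take $\eps=0$. By Fact~\ref{fact:body}, every packing is then sparse, so solutions and strict solutions of the slab problem coincide. The analysis in Section~\ref{sec:main} uses $\eps>0$ only through Lemma~\ref{lem:slab}. It therefore suffices to solve the slab problem exactly in polynomial time.

After scaling, every arc has length at least $1/r$, so a strand has at most $3r$ arcs. Consider a slab $\Sigma$ and the minor $H$ constructed for it in Section~\ref{sec:postponed}. Every vertex of $H$ is joined to the root by a path that consists of at most $m$ strands and at most $m$ further edges. So $H$ has radius $O(rm)$, and hence bounded treewidth~\cite{Epp00,DH04}. Its subgraph $G[\Sigma]$ has bounded treewidth too.

We may assume that $E\subseteq\Sigma$, since other centers serve no target. A pair $(W,E)$ with $W\subseteq\calW$ and $E\subseteq C$ is a solution exactly when
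\begin{itemize}
\item no point $u$ has $\dist(u,w)\le1$ for two different $w\in W$; and
\item for every $y\in Y$ there is a point $u$ with $\dist(u,y)\le R$ such that $u\in E$ or $\dist(u,W)\le1$.
\end{itemize}
All paths that occur in these conditions lie in $\Sigma$. Each has at most $3r$ arcs, and the arc lengths take at most $3r$ values. Label the vertices by membership in $C$, $Y$ and $\calW$, and label the arcs by their lengths. The conditions then form a fixed first-order formula about the sets $W$ and $E$. On graphs of bounded treewidth, $|E|$ can be minimized subject to such a formula in polynomial time~\cite{ALS91}. \qed

\section{Certifying or deleting centers: Proof of Theorem~\ref{thm:dichotomy}}

\paragraph{Essential centers.}
Let $g$ be essential. Choose a point $w_g$ with $\dist(O\setminus\{g\},w_g)>2+\eps$. Consider any point $u\in C$ with $\dist(u,w_g)\le1+\eps$. Some center $g'\in O$ has $\dist(g',u)\le1$. Every such center satisfies $\dist(g',w_g)\le2+\eps$, and so equals $g$. We have shown:
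\begin{equation}\label{eq:unique}
\text{if $u\in C$ and $\dist(u,w_g)\le1+\eps$, then $g$ is the unique center with $\dist(g,u)\le1$.}
\end{equation}
Applying~\eqref{eq:unique} to all $u\in I(w_g)$ shows that $w_g$ is capped, since $g$ can serve as its cap. Applying it to $u=w_g$ shows that $g\in I(w_g)$, and that $w_g$ determines $g$.

By the uniqueness in~\eqref{eq:unique}, no point $u$ satisfies $\dist(u,w_g)\le 1+\eps$ for two different essential centers $g$. In particular the sets $I(w_g)$ are disjoint, and by Fact~\ref{fact:body} so are the bodies. The points $w_g$ thus form a sparse packing.

\paragraph{Redundant centers.}
Grow a shortest-path forest out of $O$ in which every center is a root. The \emph{owner} of a vertex $v$ that is reachable from $O$ is the root of its tree. It is a center $g$ with $\dist(g,v)=\dist(O,v)$. Delete the unreachable vertices and contract each tree to its root. The result is a minor of $G$ with vertex set $O$. Color it properly with $\chi$ colors.

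Let $D'$ be a set of redundant centers of one color, and let $y$ be a point with owner $g$. If $g\notin D'$, then $\dist(O\setminus D',y)\le1$.

Otherwise $g$ is redundant, so there is a center $g'\ne g$ with $\dist(g',y)\le2+\eps$. Take a shortest path from $g'$ to $y$. Its first vertex is not owned by $g$, and its last vertex is. So it contains an arc $uv$ such that $v$ is owned by $g$ and $u$ is owned by a center $g''\neq g$. Then $g''$ and $g$ are adjacent in the minor. They have different colors, so $g''\notin D'$. Finally,
\[
\dist(g'',y)\le\dist(g'',u)+\dist(u,y)\le\dist(g',u)+\dist(u,y)\le2+\eps .
\]
Hence $O\setminus D'$ is a $(2+\eps)$-cover. \qed

\section{Solving a slab: Proof of Lemma~\ref{lem:slab}}\label{sec:slab}

We say that a pair $(W,E)$ \emph{serves} $y$ if $\dist(\src(W,E),y)\le R+\eps$. The procedure below receives a set $U\subseteq\Sigma$ and a pair $(W_0,E_0)$ that has already been chosen. The top-level call is $\textsc{Solve}(\Sigma,\emptyset,\emptyset)$.

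\begin{algorithm}[h]
\caption{$\textsc{Solve}(U,W_0,E_0)$}
\label{alg:slab}
\begin{algorithmic}[1]
\State \textbf{if} $U=\emptyset$ \textbf{then return} $(\emptyset,\emptyset)$.
\State Let $Z$ be the vertex set of the strands that Lemma~\ref{lem:separator} gives for $U$.
\State Let $U_1,\dots,U_t$ be the connected components of $G[U\setminus Z]$.
\For{all $W_1\subseteq\calW\setminus W_0$ and $E_1\subseteq(C\cap U)\setminus E_0$ with $|W_1|+|E_1|\le2\sigma\tau$}
\If{the bodies of the members of $W_1$ lie in $U$, and $W_0\cup W_1$ is a packing,
\Statex \hspace{3em} and $(W_0\cup W_1,E_0\cup E_1)$ serves all of $Y\cap U\cap Z$}
\State Call $\textsc{Solve}(U_i,W_0\cup W_1,E_0\cup E_1)$ for $i=1,\dots,t$.
\State If no call fails, record the union of $(W_1,E_1)$ and the returned pairs.
\EndIf
\EndFor
\State \Return a recorded pair of least cost, or fail if there is none.
\end{algorithmic}
\end{algorithm}

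The recursion has depth $O(\log n)$, and each call makes $n^{O(\sigma\tau)}$ further calls. This gives the claimed running time.

\paragraph{The output is a solution.}
Suppose that a call returns $(W,E)$. We claim that the bodies of the members of $W$ lie in $U$, that $W_0\cup W$ is a packing, and that $(W_0\cup W,E_0\cup E)$ serves all of $Y\cap U$. This follows by induction on $|U|$. The only thing to note is that bodies returned by different subcalls are disjoint, because they lie in different components. Since $Y\subseteq\Sigma$, a pair returned by the top-level call is a solution.

\paragraph{The output is cheap.}
Fix a strict solution $(W^*,E^*)$. For every $y\in Y$, fix a source $s_y\in\src(W^*,E^*)$ with $\dist(s_y,y)\le R$, and a shortest path $P_y$ from $s_y$ to $y$. We say that a call $(U,W_0,E_0)$ is \emph{faithful} if $W_0\subseteq W^*$, $E_0\subseteq E^*$, and the following two conditions hold.
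\begin{enumerate}
\item[(a)] If $w\in W^*\setminus W_0$ and $B(w)$ meets $U$, then $B(w)\subseteq U$.
\item[(b)] Every $y\in Y\cap U$ is served by $(W_0,E_0)$ or has its path $P_y$ inside $U$.
\end{enumerate}
The top-level call is faithful, by the requirements on $\Sigma$. We prove by induction on $|U|$ that a faithful call does not fail and returns a pair of cost at most $|(E^*\setminus E_0)\cap U|$. This is clear if $U=\emptyset$.

Otherwise let $S=\src(W^*,E^*)\cap U$. Apply Lemma~\ref{lem:reps} to $S$ and to each of the strands, and let $S'\subseteq S$ be the union of the resulting sets. We build one of the pairs $(W_1,E_1)$ that the procedure tries.
\begin{itemize}
\item For each $s\in S'\cap E^*$, put $s$ into $E_1$ unless $s\in E_0$.
\item For each $s\in S'\setminus E^*$, take the member $w\in W^*$ with $s\in I(w)$, and put it into $W_1$ unless $w\in W_0$.
\item Put into $W_1$ every $w\in W^*\setminus W_0$ whose body meets $Z\cap U$.
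\end{itemize}
The first two rules add at most $\sigma\tau$ elements in total. The third adds at most $\sigma\tau$, by Lemma~\ref{lem:fewbodies}. The body of each member of $W_1$ meets $U$, so it lies in $U$ by~(a). The set $W_0\cup W_1$ is a packing because it is contained in $W^*$. Also $S'\subseteq\src(W_0\cup W_1,E_0\cup E_1)$.

Let $y\in Y\cap U$ be a target that $(W_0,E_0)$ does not serve. By~(b), $P_y$ lies in $U$, and in particular $s_y\in S$. If $P_y$ contains a vertex $z\in Z$, then $\dist(S,z)\le\dist(s_y,z)\le 3$, and therefore
\[
\dist(S',y)\le\dist(S',z)+\dist(z,y)\le\dist(s_y,z)+\eps+\dist(z,y)\le R+\eps .
\]
So $y$ is now served. This applies in particular when $y\in Z$, so $(W_1,E_1)$ passes the test of the procedure. If $P_y$ avoids $Z$, then it lies inside the component $U_i$ that contains $y$. Hence all subcalls satisfy~(b).

Now let $w\in W^*\setminus(W_0\cup W_1)$, and suppose that $B(w)$ meets $U_i$. Then $B(w)$ lies in $U$ by~(a), it avoids $Z$ by the third rule, and it is connected by Fact~\ref{fact:body}. So $B(w)\subseteq U_i$, and all subcalls satisfy~(a).

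The subcalls are thus faithful. By induction, the procedure records a pair of cost at most
\[
|E_1|+\sum_{i=1}^t\bigl|\bigl(E^*\setminus(E_0\cup E_1)\bigr)\cap U_i\bigr|\le|(E^*\setminus E_0)\cap U| .
\]
For the top-level call this is at most $|E^*|$. \qed

\section{Postponed proofs}\label{sec:postponed}

\subsection{Proof of existence of separators made of strands}

\begin{proof}[Proof of Lemma~\ref{lem:separator}]
For odd $i$, join the vertices of $V_i$ to $V_{<i}$ by a shortest-path forest directed out of $V_{<i}$. For even $i>0$, use a shortest-path forest directed into $V_{<i}$. The union of these forests is a spanning tree $T$ of $G$, rooted at $v_0$. The parent of a vertex lies in the same layer or in an earlier one. Hence every nonempty set $V_{<a}$ induces a subtree. Moreover, a path of $T$ that runs from a vertex towards the root and stays inside one layer is a strand, when read in the appropriate direction.

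Let the slab be $V_a\cup\dots\cup V_b$. Delete the layers after $V_b$, and if $a\ge 1$ contract $V_{<a}$ to a single root vertex. Call the resulting minor $H$. The tree $T$ induces a rooted spanning tree $T'$ of $H$. Apart from a contracted root, each root path of $T'$ consists of at most $m$ strands, one per layer. Give weight $1$ to the vertices of $U$ and weight $0$ to all others.

If $G$ is planar, one can find in polynomial time three root paths of $T'$ whose removal leaves components of at most half the total weight~\cite{LT79,Tho04}. They provide at most $3m$ strands.

In general, partition $T'$ into heavy paths, so that every root path meets at most $\log_2 n+1$ of them. Cut these paths wherever the layer changes, and make a contracted root a part by itself. Every other part is a strand, and every root path meets at most $\log_2 n+m+2$ parts. Contracting each part gives a minor of $G$ of radius $O(\log n)$. A graph that excludes a fixed apex graph as a minor has treewidth at most a constant times its radius~\cite{DH04}. So this minor has treewidth $O(\log n)$. Consequently it has a set of $O(\log n)$ vertices whose removal leaves components of at most half the total weight. We find such a set by exhaustive search and return the corresponding strands.

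In both cases a contracted root contains no vertex of $U$, so it need not be removed in order to separate $G[U]$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Arc01} A.~Archer. Two $O(\log^* k)$-approximation algorithms for the asymmetric $k$-center problem. In \emph{IPCO}, 2001.

\bibitem{ALS91} S.~Arnborg, J.~Lagergren, and D.~Seese. Easy problems for tree-decomposable graphs. \emph{J. Algorithms}, 12(2), 1991.

\bibitem{Bak94} B.~S. Baker. Approximation algorithms for NP-complete problems on planar graphs. \emph{J. ACM}, 41(1), 1994.

\bibitem{BGH26} J.~Byrka, Y.~Guo, Y.~S. Hu, S.~Li, Y.~Shin, P.~Vajanopath, C.~Wan, and Z.~Wang. Iterative randomized rounding for $k$-median in general and Euclidean metrics. arXiv:2610.31229, 2026.

\bibitem{CGH05} J.~Chuzhoy, S.~Guha, E.~Halperin, S.~Khanna, G.~Kortsarz, R.~Krauthgamer, and J.~Naor. Asymmetric $k$-center is $\log^* n$-hard to approximate. \emph{J. ACM}, 52(4), 2005.

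\bibitem{CKM16} V.~Cohen-Addad, P.~N. Klein, and C.~Mathieu. Local search yields approximation schemes for $k$-means and $k$-median in Euclidean and minor-free metrics. In \emph{FOCS}, 2016. arXiv:1603.09535.

\bibitem{DH04} E.~D. Demaine and M.~Hajiaghayi. Equivalence of local treewidth and linear local treewidth and its algorithmic applications. In \emph{SODA}, 2004.

\bibitem{EKM14} D.~Eisenstat, P.~N. Klein, and C.~Mathieu. Approximating $k$-center in planar graphs. In \emph{SODA}, 2014.

\bibitem{Epp00} D.~Eppstein. Diameter and treewidth in minor-closed graph families. \emph{Algorithmica}, 27, 2000.

\bibitem{FLMPP26} A.~Filtser, H.~Le, N.~M\"ahlmann, Ma.~Pilipczuk, and Mi.~Pilipczuk. Fatness and flatness. arXiv:2607.21474, 2026.

\bibitem{FKS19} E.~Fox-Epstein, P.~N. Klein, and A.~Schild. Embedding planar graphs into low-treewidth graphs with applications to efficient approximation schemes for metric problems. In \emph{SODA}, 2019.

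\bibitem{GJ79} M.~R. Garey and D.~S. Johnson. \emph{Computers and Intractability}. Freeman, 1979.

\bibitem{Gon85} T.~F. Gonzalez. Clustering to minimize the maximum intercluster distance. \emph{Theoret. Comput. Sci.}, 38, 1985.

\bibitem{HS85} D.~S. Hochbaum and D.~B. Shmoys. A best possible heuristic for the $k$-center problem. \emph{Math. Oper. Res.}, 10(2), 1985.

\bibitem{HN79} W.-L. Hsu and G.~L. Nemhauser. Easy and hard bottleneck location problems. \emph{Discrete Appl. Math.}, 1(3), 1979.

\bibitem{LT79} R.~J. Lipton and R.~E. Tarjan. A separator theorem for planar graphs. \emph{SIAM J. Appl. Math.}, 36(2), 1979.

\bibitem{Mad67} W.~Mader. Homomorphieeigenschaften und mittlere Kantendichte von Graphen. \emph{Math. Ann.}, 174, 1967.

\bibitem{MP15} D.~Marx and Mi.~Pilipczuk. Optimal parameterized algorithms for planar facility location problems using Voronoi diagrams. In \emph{ESA}, 2015.

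\bibitem{OAI26} OpenAI. The approximation threshold for metric $k$-median. Preprint, github.com/openai/math, 2026.

\bibitem{PV98} R.~Panigrahy and S.~Vishwanathan. An $O(\log^* n)$ approximation algorithm for the asymmetric $p$-center problem. \emph{J. Algorithms}, 27(2), 1998.

\bibitem{Tho04} M.~Thorup. Compact oracles for reachability and approximate distances in planar digraphs. \emph{J. ACM}, 51(6), 2004.

\end{thebibliography}

\end{document}
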